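\documentclass[11pt]{article}

\usepackage{palatino}
\usepackage{amsmath,amsthm,amssymb,enumerate}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}
\numberwithin{equation}{section}

\DeclareMathOperator{\ind}{index}
\DeclareMathOperator{\Ind}{Ind}
\DeclareMathOperator{\sgn}{sgn}
\DeclareMathOperator{\Real}{Re}
\newcommand{\R}{\mathbb{R}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\kg}{\mathfrak{g}}
\newcommand{\kk}{\mathfrak{k}}
\newcommand{\kp}{\mathfrak{p}}
\newcommand{\cA}{\mathcal{A}}
\newcommand{\cE}{\mathcal{E}}
\newcommand{\cL}{\mathcal{L}}
\newcommand{\cM}{\mathcal{M}}
\newcommand{\cP}{\mathcal{P}}
\newcommand{\Rhat}{\widehat{R}}

\title{An equivariant index for proper actions: a short proof of induction from slices}
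\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\maketitle

\begin{abstract}
Hochs and Song attached an equivariant index to deformed Dirac operators for proper actions where neither the group nor the orbit space need be compact. They showed that it can be read off from the $L^2$-kernel of an operator on a global slice. We give a short proof of this induction theorem. It rests on one estimate on the slice, obtained by pairing the operator with its deformation term. The estimate implies that the cycle defining the index is a locally compact perturbation of an induced cycle. The argument also proves that the index exists, and it needs no condition on the derivative of the rescaling function.
\end{abstract}

\tableofcontents

\section{Introduction}

Let $G$ be a Lie group with finitely many components, acting properly and isometrically on a complete Riemannian manifold $M$. Let $D$ be an equivariant Dirac operator on a graded bundle $\cE\to M$. When $G$ and $M$ are compact, the even and odd parts of $\ker D$ are finite-dimensional representations, and their difference is the equivariant index of $D$. For compact $G$ and noncompact $M$, Braverman \cite{Br} obtained an index from the deformed operator
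\[
D_{f\psi}=D-ifc(v^{\psi}).
\]
Here $v^{\psi}$ is a vector field along the orbits, and $f$ is an invariant function of sufficient growth. Hochs and Song \cite{HS1} extended this to noncompact $G$. For a maximal compact subgroup $K<G$, their index is a class
\[
\ind_G(\cE,\psi)\in KK(C_0(G/K)\rtimes G,\C)\cong\Rhat(K).
\]

The main theorem of \cite{HS2} computes this class. Write $M=G\times_KN$. Then there is a deformed Dirac operator $D^N_{f\psi}$ on the slice $N$ such that
\begin{equation}\label{eq intro}
\ind_G(\cE,\psi)=\bigl[\ker_{L^2}(D^N_{f\psi})^+\bigr]-\bigl[\ker_{L^2}(D^N_{f\psi})^-\bigr],
\end{equation}
and all multiplicities on the right are finite. The proof in \cite{HS2} uses the estimates on $M$ in Sections 4 and 5 of \cite{HS1}, the independence of the index of the Riemannian metric, and a deformation of $D_{f\psi}$ to a non-elliptic operator. A separate analysis of $(D^N_{f\psi})^2$ handles the slice.

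The proof given here has two steps, and it uses no result from \cite{HS1,HS2}. First, for an operator $Q=L+f\Phi$ on $N$ with deformation term $\Phi$, we expand $\Real(Qu,\chi\Phi u)$ for a cutoff function $\chi$. No derivative of $f$ occurs. For large $f$ this gives
\[
\int_N\omega|u|^2\le C\|u\|\bigl(\|u\|+\|Qu\|\bigr)
\]
on each $K$-isotypical component, where $\omega$ is any weight chosen in advance. Second, the operators that spread a section on $N$ over $M$ intertwine $D_{f\psi}$ with such a $Q$, up to an error of order zero that does not involve $f$. We choose $\omega$ to dominate that error. A resolvent identity then shows that the cycle of $D_{f\psi}$ is a locally compact perturbation of the cycle induced from $Q$. Table \ref{table} compares the two proofs.

\begin{table}[ht]
\centering\small
\begin{tabular}{|l|l|l|}
\hline
 & In \cite{HS1,HS2} & Here\\
\hline
Analysis on $N$ & square of the operator, Casimir & one pairing identity\\
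Existence of the $G$-index & Sections 4 and 5 of \cite{HS1} & a by-product\\
General metrics & change of metric on $M$ & a path of operators on $N$\\
From $M$ to $N$ & non-elliptic limit on $M$ & one resolvent identity\\
\hline
\end{tabular}
\caption{The two proofs of \eqref{eq intro}}\label{table}
\end{table}

Several ingredients have earlier sources. That Lie derivatives are bounded on isotypical components is the basis of \cite{Br}. The closest relative of our estimate is the Key Lemma of Loizides, Rodsphon and Song \cite{LRS}, which bounds the cut-off anticommutator of $D$ and $c(v^\psi)$ after convolution over the group. Their compactness proof, like those in \cite{Br,HS2}, squares the operator and restricts $df$. Pairing an operator with its potential is the form of Kucerovsky's positivity condition \cite{Ku1,Ku2}. Our second step verifies the connection condition of Connes and Skandalis \cite{CS} by the integral formula of Baaj and Julg \cite{BJ}. That this formula tolerates unbounded errors of order less than one is known from higher order Kasparov modules, see \cite{GMR}. For $\mathrm{Spin}^c$-Dirac operators and product metrics, a precise form of the decomposition in Lemma \ref{lem decomp} is in Section 3 of \cite{HS3}.

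Two hypotheses on $D^N_{f\psi}$ that are tacit in \cite{HS2} are made explicit in Theorem \ref{thm main}. Section \ref{sec choices} shows that \eqref{eq intro} is false without either of them, and gives the formula that holds instead.

\section{Preliminaries}

This section fixes the setting, which is that of \cite{HS2}. Our conventions, and the textbook analysis we use, are listed in Appendix \ref{app}.

\subsection{The $G$-index}

Let $G$, $K$ and $M$ be as in the introduction. Let $\cE=\cE^+\oplus\cE^-$ be a graded, $G$-equivariant Hermitian vector bundle over $M$. By Abels' theorem \cite{Ab}, there exist smooth equivariant maps $p\colon M\to G/K$. Fix one, and put $N:=p^{-1}(eK)$. The action gives a diffeomorphism $G\times_KN\cong M$. Thus $C^\infty(M)^G=C^\infty(N)^K$, and a closed invariant subset of $M$ is cocompact exactly when its intersection with $N$ is compact.

The algebra $\cA:=C_0(G/K)\rtimes G$ acts on $L^2(\cE)$ by
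\[
(\pi(\varphi)s)(m)=\int_G\varphi(g,p(m))\,(g\cdot s)(m)\,dg,\qquad\varphi\in C_c(G\times G/K).
\]
Put $b(x):=x/\sqrt{1+x^2}$. An odd, self-adjoint, equivariant operator $T$ on $L^2(\cE)$ is \emph{$G$-Fredholm for $p$} if $(L^2(\cE),b(T),\pi)$ is a Kasparov $(\cA,\C)$-cycle. The class of this cycle is written $\ind^p_G(T)$. The Morita equivalence $\cA\sim C^*K$, described in Subsection \ref{sec Morita}, identifies $KK(\cA,\C)$ with the group $\Rhat(K)$ of all formal sums $\sum_{V\in\hat K}m_VV$ with $m_V\in\Z$.

\subsection{Deformed Dirac operators}

Suppose $\cE$ carries an equivariant Clifford action $c$ by odd, skew-adjoint endomorphisms, with $c(w)^2=-|w|^2$, and an invariant Hermitian Clifford connection $\nabla$. Let $D:=c\circ\nabla$. Let $\psi\colon M\to\kg$ be smooth and equivariant, and set
\[
v_m=v^\psi_m:=\psi(m)^M_m,\qquad\text{where}\quad X^M_m:=\frac{d}{dt}\Big|_{t=0}\exp(-tX)m.
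\]
We assume that the zero set of $v$ is cocompact. For real $f\in C^\infty(M)^G$, the operator $D_{f\psi}:=D-ifc(v)$ is essentially self-adjoint, since $M$ is complete.

\begin{definition}
Let $\rho\in C^\infty(M)^G$. A function $f\in C^\infty(M)^G$ is \emph{$\rho$-large} if $f\ge0$ everywhere and $f\ge\rho$ outside a cocompact set.
\end{definition}

The $\rho$-admissible functions of \cite{HS2} are $\rho$-large. Indeed, admissibility asks that $\rho$ be at most a quotient with denominator $|df|+f+1$. That quotient is at most $f$, whether its numerator is $f$, as printed in \cite{HS2}, or $f^2$, as in \cite{Br}. The symbol $\ind_G(\cE,\psi)$ stands for $\ind^p_G(D_{f\psi})$, with $f$ admissible for a sufficiently large $\rho$. We will prove, rather than assume, that this class exists and does not depend on $f$.

\section{Induction from slices}

We state the theorem in Subsection \ref{sec result}, and prove the estimate behind it in Subsection \ref{sec compact}. The remaining subsections pass from $N$ to $M$.

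\subsection{The induction result}\label{sec result}

Fix a $K$-invariant inner product on $\kg$, and let $\kp:=\kk^\perp$. The map $X\mapsto X^M$ gives a splitting
\begin{equation}\label{eq split}
TM|_N=TN\oplus(N\times\kp),
\end{equation}
which need not be orthogonal. Let $q\colon TM|_N\to TN$ be the projection along $\kp$.

Let $U$ be a $K$-equivariant automorphism of $TM|_N$ that is the identity on $TN$ and maps $N\times\kp$ isometrically onto the normal bundle $TN^\perp$. The Clifford action called $c_\kp$ in \cite{HS2} is $c\circ U$. We call $U$ \emph{isotopic to the identity} if it is joined to the identity by a smooth path of $K$-equivariant automorphisms of $TM|_N$.

The natural choice of $U$ has this property. Let $\nu\colon N\times\kp\to TN^\perp$ send $X$ to the normal component of $X^M$, and let $U^{\mathrm{pol}}$ equal $\nu(\nu^*\nu)^{-1/2}$ on $N\times\kp$. With respect to \eqref{eq split}, $U^{\mathrm{pol}}$ is block triangular with positive diagonal blocks. So $(1-t)U^{\mathrm{pol}}+t$ is invertible for all $t\in[0,1]$.

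Let $D^N$ be any symmetric, odd, $K$-equivariant, first order differential operator on $\cE|_N$ with symbol $c|_{TN}$. One may take $c|_{TN}\circ\nabla$ when that operator is symmetric; for the other case, see Subsection \ref{sec symm}. Put
\[
D^N_{f\psi}:=D^N-ifc(Uv).
\]
We write $H:=L^2(\cE|_N)$, and $H_V$ for its isotypical component of type $V\in\hat K$.

\begin{theorem}[Induction from slices]\label{thm main}
There is a positive function $\rho\in C^\infty(M)^G$ such that the following hold for all $\rho$-large functions $f_0$ and $f_1$.
\begin{enumerate}[(a)]
\item The operator $D^N_{f_0\psi}$ is essentially self-adjoint, with compact resolvent on every $H_V$. Hence it is $K$-Fredholm, and its $L^2$-kernel has finite multiplicities.
\item If $U$ is isotopic to the identity, then $D_{f_1\psi}$ is $G$-Fredholm for $p$, and
\[
\ind^p_G(D_{f_1\psi})=\bigl[\ker_{L^2}(D^N_{f_0\psi})^+\bigr]-\bigl[\ker_{L^2}(D^N_{f_0\psi})^-\bigr]\quad\in\Rhat(K).
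\]
\end{enumerate}
\end{theorem}

Since $f_0$ and $f_1$ are unrelated, neither side depends on the function used. The theorem therefore contains Proposition 3.1 and Theorem 3.2 of \cite{HS2}, as well as the main theorem of \cite{HS1}, quoted as Theorem 2.1 in \cite{HS2}.

\subsection{Compact groups and a weighted estimate}\label{sec compact}

Let $(U_t)_{t\in[0,1]}$ be a smooth path of $K$-equivariant automorphisms of $TM|_N$ with $U_0=U$. For $\xi\in T^*N$, put
\[
\sigma_t(\xi):=c(\xi\circ q\circ U_t^{-1}),\qquad\Phi_t:=-ic(U_tv).
\]
The symbol $\sigma_t$ is elliptic, because $qU_t^{-1}$ is onto. As $qU^{-1}$ is the orthogonal projection onto $TN$, we have $\sigma_0=c|_{TN}$. The endomorphism $\Phi_t$ is self-adjoint, and the Clifford relations give
\begin{equation}\label{eq Cliff}
\Phi_t^2=|U_tv|^2,\qquad\sigma_t(\xi)\Phi_t+\Phi_t\sigma_t(\xi)=2i\,\xi(qv).
\end{equation}

Let $L_t'$ be the symmetric part of $\sigma_t\circ\nabla$, and let $L_t:=L_t'+(1-t)(D^N-L_0')$. This is a smooth path of symmetric, odd, $K$-equivariant operators with symbols $\sigma_t$, starting at $D^N$. Given invariant functions $f_0$ and $f_1$, set
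\[
f_t:=(1-t)f_0+tf_1,\qquad Q_t:=L_t+f_t\Phi_t.
\]
Then $Q_0=D^N_{f_0\psi}$.

\begin{lemma}\label{lem est}
For every continuous function $\omega\ge0$ on $N$, there is a positive $\rho\in C^\infty(N)^K$ with the following property. If $f_0$ and $f_1$ are $\rho$-large and $V\in\hat K$, then there is a constant $C$ such that
\begin{equation}\label{eq est}
\int_N\omega|u|^2\le C\|u\|\bigl(\|u\|+\|Q_tu\|\bigr)
\end{equation}
for all $t\in[0,1]$ and all $u\in H_V$ with $Q_tu\in H$.
\end{lemma}

\begin{proof}
Let $\{Y_l\}$ be a basis of $\kk$, and write the $\kk$-component of $\psi|_N$ as $\sum_l\psi_lY_l$. Then $qv=\sum_l\psi_lY_l^M$. Let $\chi\in C_c^\infty(N)$ be nonnegative. Comparing symbols by means of \eqref{eq Cliff}, we get
\begin{equation}\label{eq anti}
L_t\chi\Phi_t+\chi\Phi_tL_t=2i\chi\sum_l\psi_l\cL_{Y_l}+Z_{\chi,t},
\end{equation}
where $Z_{\chi,t}$ is an endomorphism supported in the support of $\chi$ and continuous in $t$. The Lie derivatives $\cL_{Y_l}$ are bounded on $H_V$, say by $C_V\ge1$.

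Let $f_0,f_1\ge0$, and let $u$ be as in the statement. By ellipticity $u\in H^1_{\mathrm{loc}}$, so we may integrate by parts:
\[
2\int_Nf_t\chi|U_tv|^2|u|^2=2\Real(Q_tu,\chi\Phi_tu)-\bigl((L_t\chi\Phi_t+\chi\Phi_tL_t)u,u\bigr).
\]
By \eqref{eq anti}, there is a constant $C_\chi>0$, independent of $f_0$, $f_1$, $V$, $t$ and $u$, such that
\[
\int_Nf_t\chi|U_tv|^2|u|^2\le C_\chi C_V\|u\|\bigl(\|u\|+\|Q_tu\|\bigr).
\]
Apply this to the members of a locally finite partition of unity $\chi_1,\chi_2,\ldots$ with compact supports, and sum with weights $2^{-\alpha}/C_{\chi_\alpha}$. The result is
\begin{equation}\label{eq summed}
\int_Nf_t\,\varepsilon\,|u|^2\le C_V\|u\|\bigl(\|u\|+\|Q_tu\|\bigr),\qquad
\varepsilon:=\min_t|U_tv|^2\sum_{\alpha\ge1}\frac{\chi_\alpha}{2^\alpha C_{\chi_\alpha}}.
\end{equation}
The function $\varepsilon$ is continuous, independent of $f_0$, $f_1$ and $V$, and vanishes only on the compact zero set of $v|_N$. Choose a positive $\rho\in C^\infty(N)^K$ with $\rho\varepsilon\ge\omega$ outside a compact set. If $f_0$ and $f_1$ are $\rho$-large, then $\omega-f_t\varepsilon$ is bounded above, uniformly in $t$. So \eqref{eq summed} implies \eqref{eq est}.
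\end{proof}

Fix a smooth proper function $r\colon N\to[0,\infty)$, and put
\[
\omega_0:=r+\max_t|\sigma_t(dr)|^2.
\]

\begin{proposition}\label{prop N}
Let $\rho$ be given by Lemma \ref{lem est} for a weight $\omega\ge\omega_0$, and let $f_0$ and $f_1$ be $\rho$-large. Then each $Q_t$ is essentially self-adjoint, with compact resolvent on every $H_V$. Moreover, $[\ker Q_t^+]-[\ker Q_t^-]\in\Rhat(K)$ does not depend on $t$.
\end{proposition}

\begin{proof}
For essential self-adjointness, we must approximate any $u\in H$ with $Q_tu\in H$ by elements of $\Gamma_c^\infty(\cE|_N)$, in the graph norm. By equivariance we may assume that $u\in H_V$. Take $\eta\in C_c^\infty(\R)$ equal to $1$ near $0$. Then
\[
Q_t\bigl(\eta(r/R)u\bigr)=\eta(r/R)Q_tu+R^{-1}\eta'(r/R)\sigma_t(dr)u,
\]
and $\sigma_t(dr)u\in H$ by \eqref{eq est}. So $\eta(r/R)u\to u$ in the graph norm as $R\to\infty$. These sections are $H^1$ with compact support, so they can in turn be approximated by smooth ones.

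Now restrict to $H_V$, and put $R_t:=(Q_t+i)^{-1}$. The sections $u=R_ty$, for $t\in[0,1]$ and $\|y\|\le1$, satisfy $\|u\|,\|Q_tu\|\le1$. They form a bounded set in $H^1_{\mathrm{loc}}$ by the elliptic estimate, and $\int_Nr|u|^2\le2C$ by \eqref{eq est}. By Rellich's lemma, they form a precompact subset of $H_V$. In particular, each $R_t$ is compact.

Precompactness also gives finite rank projections $P$ with $\sup_t\|(1-P)R_t\|$ arbitrarily small. The operators $Q_t$ depend continuously on $t$ on a common core, so $R_t^*$ is strongly continuous, and $PR_t=(R_t^*P)^*$ is norm continuous. Hence $R_t$ is norm continuous, and so is $(1+Q_t^2)^{-1}=R_t^*R_t$.

Fix $t_0$, and choose $\delta>0$ outside the spectrum of $Q_{t_0}^2$ on $H_V$. For $t$ near $t_0$, the spectral projections of $Q_t^2$ for $[0,\delta)$ form a norm continuous family of even, finite rank projections. Their ranges thus have constant graded dimension. This equals the graded dimension of $\ker Q_t\cap H_V$, because $Q_t$ interchanges the even and odd parts of every eigenspace of $Q_t^2$ with nonzero eigenvalue.
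\end{proof}

\subsection{Induced representations and Morita equivalence}\label{sec Morita}

Let $W$ be a graded, separable, unitary representation of $K$. Let $K$ act on $L^2(G)$ by $(k\cdot\phi)(g)=\phi(gk)$, and put
\[
\Ind W:=(L^2(G)\otimes W)^K.
\]
Let $\cP$ be the orthogonal projection onto this space, which is averaging over $K$. For $\phi\in L^2(G)$, define
\[
S_\phi\colon W\to\Ind W,\qquad S_\phi w:=\cP(\phi\otimes w).
\]
Note that $\|S_\phi\|\le\|\phi\|_{L^2}$. The algebra $\cA$ acts on $L^2(G)$ by
\[
(\pi_0(\varphi)\phi)(g)=\int_G\varphi(g',gK)\,\phi(g'^{-1}g)\,dg'.
\]
This action commutes with $K$, so $\pi_0\otimes1$ restricts to a representation $\pi$ on $\Ind W$.

Green's imprimitivity theorem \cite{Gr}, see also Chapter 4 of \cite{Wi}, says that $\cA$ and $C^*K$ are Morita equivalent. The bimodule $\cM$ is the completion of $C_c(G)$ in the $C^*K$-valued inner product $k\mapsto(\phi,k\cdot\phi')_{L^2}$, with $\cA$ acting by $\pi_0$. (The normalisation in \cite{HS2} differs by the square root of the modular function.) Since
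\[
(S_\phi w,S_{\phi'}w')=\int_K(\phi,k\cdot\phi')\,(w,k\cdot w')\,dk,
\]
the map $\phi\otimes w\mapsto S_\phi w$ identifies $\cM\otimes_{C^*K}W$ with $\Ind W$. So if $W$ has finite multiplicities, the isomorphism $\Rhat(K)\cong KK(\cA,\C)$ is given by
\begin{equation}\label{eq Morita}
[W^+]-[W^-]\ \longmapsto\ [\Ind W,0,\pi].
\end{equation}

\begin{lemma}\label{lem cpt}
Let $T$ be a bounded operator on $\Ind W$. Suppose that $TS_\phi$ is compact on each isotypical component of $W$, for all $\phi\in C_c^\infty(G)$. Then $T\pi(a)$ is compact for all $a\in\cA$.
\end{lemma}

\begin{proof}
If $\phi\in C_c^\infty(G)$ is of type $V^*$ under $K$, then $S_\phi$ vanishes on all isotypical components except the one of type $V$. Such $\phi$ span a dense subspace of $L^2(G)$. Hence $TS_\phi$ is compact for all $\phi\in L^2(G)$.

For $\varphi\in C_c(G\times G/K)$, the operator $\pi_0(\varphi)$ has a continuous kernel with compact support. So every $\pi_0(a)$ is compact, and is a norm limit of sums of rank one operators. It follows that $\pi(a)=\cP(\pi_0(a)\otimes1)|_{\Ind W}$ is a norm limit of sums of operators $S_\phi S_{\phi'}^*$.
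\end{proof}

\subsection{The Dirac operator near the slice}

From now on we suppose that $U_1$ is the identity, so that $\sigma_1(\xi)=c(\xi\circ q)$ and $\Phi_1=-ic(v)$. Let $X_1,\ldots,X_d$ be a basis of $\kp$, acting on $C^\infty(G)$ as left invariant vector fields. Let $X_0$ be the identity operator on $C^\infty(G)$.

\begin{lemma}\label{lem decomp}
There is a unitary isomorphism $L^2(\cE)\cong\Ind H$ of graded $\cA$-modules, and there are smooth endomorphisms $A_0,\ldots,A_d$ of $\cE|_N$, independent of $f_1$, such that
\begin{equation}\label{eq inter}
D_{f_1\psi}S_\phi u=S_\phi Q_1u+\sum_{j=0}^dS_{X_j\phi}A_ju
\end{equation}
for all $\phi\in C_c^\infty(G)$ and $u\in\Gamma_c^\infty(\cE|_N)$.
\end{lemma}

\begin{proof}
The Riemannian density of $M$ is invariant, so there is a positive function $\kappa\in C^\infty(N)^K$ with $\int_Mh=\int_G\int_Nh(gn)\kappa(n)^2\,dn\,dg$ for all $h\in C_c(M)$. The isomorphism is
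\[
s\mapsto\tilde s,\qquad\tilde s(g):=\kappa\,(g^{-1}\cdot s)|_N.
\]
It intertwines the two representations called $\pi$, because $p(gn)=gK$. Under it, $S_\phi u$ is a smooth, compactly supported section of $\cE$.

Let $\theta^1,\ldots,\theta^d$ be the covectors along $N$ that vanish on $TN$ and are dual to $X_1^M,\ldots,X_d^M$. The identity of $TM|_N$ is $q+\sum_j\theta^j\otimes X_j^M$, and $\nabla_{X^M}-\cL_X$ is an endomorphism for all $X\in\kg$. Hence
\[
(Ds)|_N=L(s|_N)+\sum_{j=1}^dc(\theta^j)(\cL_{X_j}s)|_N,
\]
for a first order operator $L$ on $N$ with symbol $\sigma_1$. The sum does not depend on the basis of $\kp$, so it is $K$-equivariant, and so is $L$. Put $A_0:=\kappa L\kappa^{-1}-L_1$, and $A_j:=-c(\theta^j)$ for $j\ge1$.

Apply the last display to $g^{-1}\cdot s$, and use $(X\tilde s)(g)=-\kappa\,(\cL_X(g^{-1}\cdot s))|_N$. This shows that $D_{f_1\psi}$ acts on $\tilde s$ as
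\[
1\otimes Q_1+\sum_{j=0}^dX_j\otimes A_j.
\]
This operator on $G\times N$ commutes with $K$, hence with $\cP$. Applying it to $\cP(\phi\otimes u)$ gives \eqref{eq inter}.
\end{proof}

\subsection{Comparing the cycles}

Let $\rho$ be given by Lemma \ref{lem est} for the weight
\begin{equation}\label{eq weight}
\omega:=\omega_0+\sum_{j=0}^d|A_j|^2,
\end{equation}
and let $f_0$ and $f_1$ be $\rho$-large. Write $F:=b(D_{f_1\psi})$ and $J:=\sgn(Q_1)$, with $\sgn(0)=0$.

\begin{proposition}\label{prop compare}
For all $a\in\cA$, the operator $(F-1\otimes J)\pi(a)$ on $\Ind H$ is compact.
\end{proposition}

\begin{proof}
Fix $\phi\in C_c^\infty(G)$ and $V\in\hat K$, and restrict all operators defined on $H$ to $H_V$. We have $(1\otimes J)S_\phi=S_\phi J$. Also, $J-b(Q_1)$ is compact, since $Q_1$ has compact resolvent. By Lemma \ref{lem cpt}, it is therefore enough to show that $S_\phi b(Q_1)-FS_\phi$ is compact.

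Let $E:=\sum_jS_{X_j\phi}A_j$. By \eqref{eq est} and \eqref{eq weight}, there is a constant $C'$ such that
\begin{equation}\label{eq E}
\|Eu\|^2\le C'\|u\|\bigl(\|u\|+\|Q_1u\|\bigr)
\end{equation}
for all $u\in H_V$ in the domain of $Q_1$. The space $\Gamma_c^\infty(\cE|_N)\cap H_V$ is a core. So $S_\phi$ maps this domain into the domain of $D_{f_1\psi}$, and \eqref{eq inter} remains true on it. For real $\lambda$ with $|\lambda|\ge1$, we obtain
\begin{equation}\label{eq res}
S_\phi(Q_1+i\lambda)^{-1}-(D_{f_1\psi}+i\lambda)^{-1}S_\phi=(D_{f_1\psi}+i\lambda)^{-1}E\,(Q_1+i\lambda)^{-1}.
\end{equation}

By \eqref{eq E}, the norm of $E(Q_1+i\lambda)^{-1}$ is at most $(2C'/|\lambda|)^{1/2}$. This operator is also compact. Indeed, a sequence $(u_k)$ that is bounded in the graph norm has a subsequence that is Cauchy in $H_V$, and along that subsequence $(Eu_k)$ is Cauchy by \eqref{eq E}. Thus \eqref{eq res} is a compact operator of norm $O(|\lambda|^{-3/2})$.

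Finally,
\[
b(x)=\frac1\pi\int_0^\infty\Bigl(\frac1{x+i\sqrt{1+\mu^2}}+\frac1{x-i\sqrt{1+\mu^2}}\Bigr)\,d\mu.
\]
The truncated integrals are bounded by $1$ in absolute value, so the formula holds in the strong topology for any self-adjoint operator. It expresses $S_\phi b(Q_1)-FS_\phi$ as an integral of the operators \eqref{eq res}, for $\lambda=\pm\sqrt{1+\mu^2}$. This integral converges in norm, so its value is compact.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm main}]
Part (a) follows from Proposition \ref{prop N}, for any path with $U_0=U$, for example the constant one. For part (b), take a path from $U$ to the identity, and let $\rho$ be as in this subsection.

The operator $1\otimes J$ commutes with $\pi(\cA)$. The triple $(\Ind H,1\otimes J,\pi)$ is the direct sum of $(\Ind(\ker Q_1),0,\pi)$ and a degenerate cycle. Since $\ker Q_1$ has finite multiplicities, it is a Kasparov cycle, and by \eqref{eq Morita} its class is $[\ker Q_1^+]-[\ker Q_1^-]$.

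Let $F'$ be a convex combination of $F$ and $1\otimes J$, and let $\equiv$ denote equality modulo compact operators. Proposition \ref{prop compare} and its adjoint give $F'\pi(a)\equiv\pi(a)(1\otimes J)\equiv\pi(a)F'$. Hence also
\[
F'^2\pi(a)\equiv\pi(a)(1\otimes J^2)\equiv\pi(a).
\]
So the line segment from $F$ to $1\otimes J$ consists of Kasparov cycles. Therefore $D_{f_1\psi}$ is $G$-Fredholm for $p$, and
\[
\ind_G^p(D_{f_1\psi})=[\ker Q_1^+]-[\ker Q_1^-]=[\ker Q_0^+]-[\ker Q_0^-],
\]
where the last equality is Proposition \ref{prop N}. Since $Q_0=D^N_{f_0\psi}$, this is the claim.
\end{proof}

\section{The choices in the slice operator}\label{sec choices}

In \cite{HS2}, the operator $D^N$ is $c|_{TN}\circ\nabla$ and no condition is imposed on $U$. We now explain what Theorem \ref{thm main} gives for these choices, and why its hypotheses are necessary. Nothing in this section is used in the proof.

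\subsection{Symmetry}\label{sec symm}

The operator $\Theta:=c|_{TN}\circ\nabla$ differs from its formal adjoint by Clifford multiplication by the mean curvature vector of $N$. The notion of a $K$-Fredholm operator requires self-adjointness, so the statements in \cite{HS2} presuppose that this difference vanishes. In that case Theorem \ref{thm main} applies with $D^N=\Theta$.

In general, it applies to both $\Theta^+\oplus(\Theta^+)^*$ and $(\Theta^-)^*\oplus\Theta^-$. Hence the even and odd $L^2$-kernels of $\Theta-ifc(Uv)$ have finite multiplicities for large $f$. Furthermore, \eqref{eq intro} holds if its second term is read as the kernel of the adjoint of the even part. This reading cannot be avoided.

\begin{example}
Let $M=(\R/2\pi\Z)\times\R$, with metric $dx^2+(2+\sin x)^2dy^2$, and let $G=\R$ translate $y$. Take $p(x,y)=y-\sin x$, $\psi=0$, and $\cE=\Lambda^{0,*}T^*M$ with the Levi--Civita connection. The kernel of $\Theta$ consists of the parallel sections along the circle $N$. The holonomy along $N$ is $1$ on $\cE^+$, and $\exp(\pm i\int_N\cos x\,dy)=e^{\pm i\pi}=-1$ on $\cE^-$. So $\dim\ker\Theta^+-\dim\ker\Theta^-=1$. But $\ker(\Theta^+)^*$ is one-dimensional, so the $G$-index is $0$.
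\end{example}

\subsection{The identification of the normal bundle}

An arbitrary $U$ has the form $U^{\mathrm{pol}}\circ(1\oplus o)$, for an equivariant map $o\colon N\to\mathrm{O}(\kp)$. Write $\psi|_N=\psi_\kk+\psi_\kp$, and let $\psi'\colon M\to\kg$ be the equivariant extension of $\psi_\kk+o\psi_\kp$. Then $Uv^\psi=U^{\mathrm{pol}}v^{\psi'}$ on $N$. By Theorem \ref{thm main}, the right hand side of \eqref{eq intro} for this $U$ equals $\ind_G(\cE,\psi')$. If $U$ is not isotopic to the identity, this may differ from $\ind_G(\cE,\psi)$.

\begin{example}
Let $G=\R$ act on the Euclidean plane by translating $x$. Take $p(x,y)=x$, $\psi(x,y)=y$ and $\cE=\Lambda^{0,*}T^*\R^2$. The two choices $U\partial_x=\pm\partial_x$ give
\[
D^N_{f\psi}=c(\partial_y)\bigl(\partial_y\pm fy\gamma\bigr),
\]
where $\gamma:=-ic(\partial_y)c(\partial_x)$ is the grading operator up to sign. For $f\ge1$, the $L^2$-kernel is spanned by $\exp(-\int_0^y\tau f(\tau)\,d\tau)$ times a vector on which $\gamma=\pm1$. So the two choices give the indices $1$ and $-1$, in some order, whereas $\ind_G(\cE,\psi)$ does not involve $U$.
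\end{example}

\appendix

\section{Notation and conventions}\label{app}

\begin{itemize}
\item We use a left Haar measure on $G$ and the Haar probability measure on $K$. Spaces of $L^2$-sections on $M$ and $N$ are defined by the Riemannian densities. Pointwise norms are written $|\cdot|$, and Hilbert space norms $\|\cdot\|$. Covectors on $M$ are identified with vectors by the metric.
\item On sections, $(g\cdot s)(m)=g\,s(g^{-1}m)$ and $\cL_Xs=\frac{d}{dt}\big|_{t=0}\exp(tX)\cdot s$. The symbol $\sigma$ of a first order operator $L$ is defined by $[L,h]=\sigma(dh)$ for functions $h$. Thus $\cL_X$ has symbol $\xi\mapsto\xi(X^M)$.
\item Differential operators act on $L^2$-sections as distributions. An essentially self-adjoint operator is identified with its closure, whose kernel is the $L^2$-kernel.
\item We use Rellich's lemma and the interior elliptic estimate: if $Q$ is elliptic of order one and $u,Qu\in L^2$, then the $H^1$-norm of $u$ on a relatively compact open set is at most a constant times $\|u\|+\|Qu\|$. The constant can be chosen uniformly along a smooth path of such operators over $[0,1]$.
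\item A symmetric first order operator on a complete manifold, whose symbol is bounded on unit covectors, is essentially self-adjoint \cite{Ch}. We use this only for $D_{f\psi}$.
\end{itemize}

\end{document}
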